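\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Strong Macdonald theorems for parahoric quotients]{Strong Macdonald theorems for arbitrary parahorics and their ideals}
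\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slofstra's strong Macdonald theorems describe $H^*(\p[s])$ and $H^*(\p/z^N\p)$
when $\p$ is a standard parahoric. We allow $\p$ to be any parahoric of a
twisted loop algebra, and replace its second copy by any graded lattice ideal
$V$, such as a Moy--Prasad ideal. We prove that $H^*(\p;S^*V^*)$ is the tensor
product of a finitely generated algebra and an explicit free algebra. For large
$N$, the algebra $H^*(\p/z^NV)$ is the tensor product of a fixed
finite-dimensional algebra and an explicit exterior algebra. Thus Hanlon's
property M eventually holds for the truncated current algebras twisted by any
automorphism of finite order. Under a regularity condition we identify the
remaining factor for every truncation, and this extends Slofstra's formulas to
all parahorics. An example shows that freeness and Poincar\'e duality both fail
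in general. The main tool is a Laplacian identity which holds for every $V$ once
the coefficients are twisted by the determinant of $\p/V$.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a simple complex Lie algebra with exponents $m_1,\ldots,m_l$.
Macdonald's constant term identity \cite{Ma82}, proved in general by Cherednik
\cite{Ch95}, evaluates a weighted Euler characteristic of $L[z]/z^N$ as a
product. Hanlon \cite{Ha86} conjectured that the product reflects the structure
of the cohomology:
\begin{equation}\label{E:hanlon}
\parbox{5.3in}{$H^*(L[z]/z^N,L)$ is an exterior algebra on generators of degree
$2m_i+1$ and $z$-degree $j$, where $Nm_i<j<N(m_i+1)$.}
\end{equation}
Feigin \cite{Fe91} reduced (\ref{E:hanlon}) to the freeness of $H^*(L[z,s])$,
with $s$ odd, and Fishel, Grojnowski and Teleman \cite{FGT08} proved both
statements. In particular, raising $N$ by one tensors the cohomology with
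$H^*(L)$. This is Hanlon's \emph{property M} \cite{Ha90}.

Slofstra \cite{Sl11} extended these theorems to the standard parahorics $\p$ of
a loop algebra twisted by a diagram automorphism of order $k$. He showed that
$H^*(\p[s])$ is free and that, for $k\mid N$, the algebra $H^*(\p/z^N\p)$ is a
partial coinvariant algebra tensored with an exterior algebra. Extending work of
Frenkel and Teleman \cite{FT06}, he also treated the nilpotent radical of an
Iwahori subalgebra. He asked what happens for other coefficients and other
truncations.

We study this question for every parahoric $\p$ and every graded lattice ideal
$V\subset\p$. The quotients $\p/V$ include all the algebras $L[z]^\theta/z^n$,
where $\theta$ is any automorphism of finite order and $n$ is any positive
integer. These are the Moy--Prasad quotients. There are three results.

First, with no hypothesis on $\p$ or $V$, the strong Macdonald theorems hold up
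to a finite factor (Theorem \ref{T:main}). It follows that there is a constant
$n_0$, depending only on $L$, such that
\[
H^*(L[z]^\theta/z^{n+k})\cong H^*(L[z]^\theta/z^{n})\otimes H^*(L)
\]
whenever $\theta$ has order $k$ and $n\geq n_0k$.

Second, if the leading terms of $V$ include enough regular elements, the finite
factor is computed from those leading terms, and no largeness assumption is
needed (Theorem \ref{T:regular}). A special case removes the word ``standard''
from Slofstra's main theorems.

Third, the finite factor need not resemble those in the known cases. For an
automorphism of $\mathfrak{sl}_6$ of order ten, and every $n\equiv4\pmod{10}$,
it is a three-dimensional algebra with trivial products (Theorem
\ref{T:example}). Hence the unrestricted analogue of Slofstra's theorems is
false.

The proofs in \cite{FGT08} and \cite{Sl11} identify harmonic cochains with basic
invariant forms. For a general $V$ this identification breaks down, because a
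curvature term is left over. We show that twisting by $\det(\p/V)$ cancels this
term. The twist plays the role of the canonical bundle in Takegoshi's harmonic
theory of direct images \cite{Ta95}. We analyse the twisted forms in codimension
one, and then remove the twist using Poincar\'e duality for the
finite-dimensional truncations.

\subsection{Organization}
The results are stated in Section \ref{S:overview}. Section \ref{S:laplacian}
proves the Laplacian identity, and Section \ref{S:basic} studies the basic
forms. The spectral sequence argument of Section \ref{S:spectral} finishes the
proofs of the positive results. The counterexample is in Section
\ref{S:example}.

\section{Cohomology of parahoric quotients}\label{S:overview}

\subsection{Notation and terminology}
Let $\theta$ be an automorphism of $L$ of order $k$, let $\zeta=e^{2\pi i/k}$,
and let $L_n$ be the $\zeta^n$-eigenspace of $\theta$. Put
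$\g=\bigoplus_{n}L_nz^n$, and let $\g_{\geq n}$ and $\g_{>n}$ refer to
$z$-degree. We write $L[z]^\theta=\g_{\geq0}$ and
$L[z]^\theta/z^n=\g_{\geq0}/\g_{\geq n}$. Fix a parabolic subalgebra
$\p_0\subset L_0$ and set $\p=\p_0\oplus\g_{>0}$.

By \cite[Theorems 8.5 and 8.6]{Ka90}, the algebras $\p$ are the parahorics of
the twisted loop algebras of $L$, and each parahoric can be obtained with
$\p_0=L_0$. The standard parahorics of \cite{Sl11} are obtained by taking
$\theta$ to be a diagram automorphism. Recall also that $L_0$ contains regular
semisimple elements of $L$ \cite[Lemma 8.1]{Ka90}.

Let $\langle x,y\rangle$ be the constant term of the Killing form of $x,y\in\g$.
A $\theta$-stable compact form of $L$ gives an antilinear anti-involution
$\dagger$ of $\g$, reversing $z$-degrees, such that
$(x,y)=\langle x,y^\dagger\rangle$ is positive definite. Choose
$h=h^\dagger\in L_0$ such that $\p_0$ is the sum of the non-negative eigenspaces
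of $\ad h$ on $L_0$, scaled so that the eigenvalues on $L$ lie in $(-1,1)$. Then
\[
J=z\frac{d}{dz}+\ad h
\]
is a self-adjoint derivation of $\g$. We have $\p=\mfl\oplus\mfu$, where
$\mfl=\ker J$ is a Levi factor of $\p_0$ and $\mfu$ is the sum of the positive
eigenspaces of $J$. We identify the restricted dual $\mfu^*$ with $\g/\p$ using
$\langle\,,\rangle$.

\begin{defn}
A \emph{lattice ideal} is a $z$-graded ideal $V\subset\p$ of finite codimension
with $z^kV\subset V$.
\end{defn}

Let $\C[V]=S^*V^*$, again with the restricted dual. Let $v$ be the tautological
element of $V$, a power series whose coefficients are linear functions on $V$.
The complex
\[
C=C^*(\p,\mfl;\C[V])=(\Lambda\mfu^*\otimes\C[V])^{\mfl}
\]
has differential $\db$. It is graded by exterior degree $p$, symmetric degree
$d$, and $z$-degree $j\geq0$. By \cite{HS53}, the absolute cohomology algebras
of $\p$ and of its quotients below are obtained from the relative ones by
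tensoring with $H^*(\mfl)$. Note that $H^*(\p;\C[V])$ is the restricted
cohomology of the superalgebra $\p\oplus sV\subset\p[s]$.

Choose homogeneous generators $I_1,\ldots,I_l$ of $\C[L]^L$, of degrees
$d_i=m_i+1$, with $I_i(\theta x)=\zeta^{a_i}I_i(x)$ and $-k<a_i\leq0$.
\emph{In a double index $ij$ we always assume that $j\equiv a_i\pmod k$.} Define
\[
f_{ij}=[z^j]\,I_i(v),\qquad \eta_{ij}=z^{-j}\grad I_i(v),\qquad
\omega_{ij}(x)=\langle\eta_{ij},Jx\rangle\quad(x\in\mfu).
\]
Then $f_{ij}$ and $\eta_{ij}$ are $\p$-invariant, and $[v,\eta_{ij}]=0$. The
elements $f_{ij}$ and $\omega_{ij}$ are the cocycles of \cite{FGT08,Sl11}. Their
degrees $(p,d,j)$ are $(0,d_i,j)$ and $(1,m_i,j)$ respectively.

We use the following facts from \cite{Ko63}. The vectors $\grad I_i(x)$ are
linearly independent exactly when $x\in L$ is regular, and they then form a
basis of the centralizer of $x$. The non-regular elements have codimension at
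least two in $L$.

\subsection{Arbitrary lattice ideals}

\begin{thm}\label{T:main}
Let $V$ be a lattice ideal in $\p$. There is an integer $c\geq0$ with the
following properties.
\begin{enumerate}
\item There is a graded subalgebra $\mcR$, finitely generated as a module over
$\C[f_{ij}:0\leq j\leq c]$, such that
\[
H^*(\p,\mfl;\C[V])=\mcR\otimes\C[f_{ij}:j>c]\otimes\Lambda[\omega_{ij}:j>c].
\]
\item There is a finite-dimensional graded algebra $E$ such that, for all large
multiples $N$ of $k$, there is an isomorphism of algebras
\[
H^*(\p/z^NV,\mfl)\cong E\otimes\Lambda[\omega_{ij}:c<j<N].
\]
Here $\omega_{ij}$ has cohomological degree $2m_i+1$ and $z$-degree $Nm_i+j$.
The algebra $E$ has a further bigrading, independent of $N$, and its part of
bidegree $(d,j)$ lies in $z$-degree $Nd+j$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:M}
There is an integer $n_0$, depending only on $L$, such that for every
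automorphism $\theta$ of finite order $k$ and every $n\geq n_0k$,
\[
H^*(L[z]^\theta/z^{n+k})\cong H^*(L[z]^\theta/z^n)\otimes H^*(L)
\]
as algebras graded by cohomological degree.
\end{cor}
\begin{proof}
Write $n=N+r$ with $k\mid N$ and $0\leq r<k$, and take $\p=\g_{\geq0}$ and
$V=\g_{\geq r}$. Replacing $N$ by $N+k$ in Theorem \ref{T:main} adds one
exterior generator of degree $2m_i+1$ for each $i$. In the realization of $\g$
by a diagram automorphism, $\p$ contains the standard Iwahori subalgebra, and
$V$ is a sum of root spaces between $z^k\p$ and $\p$. Only finitely many triples
$(\p,V,z^k)$ therefore occur up to isomorphism, so the bound is uniform.
\end{proof}

We do not determine the best threshold. In particular, we do not know whether
$n_0=1$ suffices. For small $N$, Proposition \ref{P:model} still expresses
$H^*(\p/z^NV,\mfl)$ through a complex of invariant forms.

\subsection{Ideals with regular leading terms}
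Let $r\geq1$, and let $U\subset L_r$ be a $\p_0$-submodule. Put
$C_U=C^*(\p_0,\mfl;\C[U])$. Let $E_U$ be the cohomology of the Koszul algebra
\[
C_U\otimes\Lambda[\chi_i:a_i\equiv rd_i \bmod k],\qquad \chi_i\mapsto I_i|_U,
\]
where $C_U$ is graded by $p+2d$ and $\chi_i$ has degree $2m_i+1$. These objects
involve only the finite-dimensional pair $(\p_0,U)$.

\begin{thm}\label{T:regular}
Let $V=Uz^r\oplus\g_{>r}$. Assume one of the following.
\begin{itemize}
\item[(a)] $U$ contains a regular semisimple element of $L$, and the non-regular
elements have codimension at least two in $U$.
\item[(b)] $k\mid r$ and $U=\p_0=L_0$.
\end{itemize}
Then there are isomorphisms of algebras
\begin{align*}
H^*(\p,\mfl;\C[V])&\cong H^*(C_U)\otimes\C[f_{ij}:j>rd_i]\otimes
\Lambda[\omega_{ij}:j>rm_i],\\
H^*(\p/V,\mfl)&\cong E_U\otimes\Lambda[\omega_{ij}:rm_i<j<rd_i].
\end{align*}
In the second line, $\omega_{ij}$ has cohomological degree $2m_i+1$ and
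$z$-degree $j$.
\end{thm}

The hypotheses depend only on $r$ modulo $k$, and (a) does not require
$k\mid r$. Case (b) extends \cite[Theorems 2.4 and 2.7]{Sl11} to all parahorics.

\begin{cor}\label{C:all}
Let $\p=L[z]^\theta$ be any parahoric, and let $N$ be a positive multiple of
$k$. Then
\begin{align*}
H^*(\p[s])&\cong H^*(L_0)\otimes\C[L_0]^{L_0}\otimes\C[f_{ij}:j>0]\otimes
\Lambda[\omega_{ij}:j>0],\\
H^*(\p/z^N\p)&\cong H^*(L_0)\otimes\frac{\C[L_0]^{L_0}}{(I_1,\ldots,I_l)}
\otimes\Lambda[\omega_{ij}:Nm_i<j<Nd_i].
\end{align*}
In particular, $H^*(\p[s])$ is free.
\end{cor}
\begin{proof}
Apply case (b) with $r=N$, so that $C_U=\C[L_0]^{L_0}$. Multiplication by $z^N$
identifies the modules $\p$ and $V$, which gives the first line.

The $I_i$ with $a_i\neq0$ vanish on $L_0$. At a point of $L_0$ that is regular
semisimple in $L$, the gradients of the remaining $I_i$ form a basis of a Cartan
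subalgebra of $L_0$. So their number is the rank of $L_0$, and their only common
zero on this Cartan subalgebra is the origin. They therefore form a regular
sequence in the polynomial ring $\C[L_0]^{L_0}$, and $E_U$ is the quotient.
\end{proof}

\subsection{Failure of freeness}
In Corollary \ref{C:all} the truncated cohomology is a complete intersection
tensored with an exterior algebra, and so it satisfies Poincar\'e duality. This
does not extend to all truncations.

\begin{thm}\label{T:example}
There is an automorphism $\theta'$ of $L=\mathfrak{sl}_6$ of order $10$, with
three-dimensional abelian fixed algebra $\mfl$, such that for every $n\geq0$
\[
H^*(L[z]^{\theta'}/z^{10n+4},\mfl)\cong
(\C\oplus\C\alpha_1\oplus\C\alpha_2)\otimes H^*(L)^{\otimes n}.
\]
Here $\alpha_1,\alpha_2$ have degrees $3,5$, and $\alpha_1\alpha_2=0$. This
algebra has a two-dimensional socle, so it does not satisfy Poincar\'e duality.
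Moreover, for $\p=L[z]^{\theta'}$ and $V=\g_{\geq4}$, the algebra
$H^*(\p;\C[V])$ is not free.
\end{thm}

\section{The Laplacian calculation and the harmonic forms}\label{S:laplacian}

Fix a lattice ideal $V$. Let $\delta$ be the character of $\p$ that vanishes on
$\mfu$ and is given on $\mfl$ by $\delta(y)=\tr_{\p/V}\ad y$. Let $\pi$ denote
the action of $\p$ on
\[
\mcA=\Lambda\mfu^*\otimes\C[V]\otimes\C_\delta,
\]
and let $C_\delta=\mcA^{\mfl}$ be the twisted Koszul complex. Let
$V^\circ\subset\g$ be the annihilator of $V$ under $\langle\,,\rangle$. Since
$V$ is an ideal, $[V,V^\circ]$ annihilates $\p$, and hence lies in $\mfu$. Write
$\iota$ for contraction and $\epsilon$ for exterior multiplication.

\begin{defn}
Let $\mcB$ be the space of $\p$-invariant $\mu\in\mcA$ that are \emph{basic},
meaning that $\iota([v,\xi])\mu=0$ for all $\xi\in V^\circ$.
\end{defn}

Let $\{x_a\}$ be a $z$-homogeneous orthonormal basis of $\mfu$ with
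$Jx_a=\lambda_ax_a$. Following \cite{FGT08}, declare the dual basis $\{x^a\}$ to
be orthogonal with $\|x^a\|^2=\lambda_a^{-1}$. Give $\C[V]$ the metric in which
multiplication by $(v,y)$ is adjoint to differentiation in the direction
$y\in V$. Define
\[
(J_\wedge\phi)(y_1,\ldots,y_p)=\phi(Jy_1,\ldots,Jy_p),\qquad
\nabla(y)=J_\wedge\,\pi(y)\,J_\wedge^{-1}\quad(y\in\p).
\]
Thus $\omega_{ij}=J_\wedge\eta_{ij}$.

\begin{thm}\label{T:harmonic}
Let $\xi$ run over a homogeneous orthonormal basis of $V^\circ$. For
$\phi\in C_\delta$,
\[
\|\db\phi\|^2+\|\db^*\phi\|^2=\sum_a\lambda_a^{-1}\|\nabla(x_a)\phi\|^2
+\sum_\xi\|\iota(J^{-1}[v,\xi])\phi\|^2 .
\]
Consequently the harmonic forms are $J_\wedge\mcB$, and they map isomorphically
to $H^*(C_\delta)$.
\end{thm}

For $V=\p$ and $V=\mfu$ we have $\delta=0$, and the description of the harmonic
forms is that of \cite{FGT08} and \cite[Section 3]{Sl11}. Those papers use
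Teleman's version of Nakano's identity \cite{Te95}. We give a direct
calculation along the same lines.

\begin{proof}
The pieces of $\mcA$ with fixed $(d,j)$ are finite-dimensional, and all sums
below are finite. So the last sentence of the theorem follows from the identity,
because $\iota(J^{-1}y)J_\wedge=J_\wedge\iota(y)$.

Write $y=y_-+y_0+y_+$ for the decomposition of $y\in\g$ by the sign of $J$.
Extend $\nabla$ linearly to $\g$ by $\nabla(y^\dagger)=\nabla(y)^*$, a relation
that already holds on $\mfl$. For $x,y\in\mfu$ set
\[
\Theta(x,y^\dagger)=[\nabla(x),\nabla(y^\dagger)]-\nabla([x,y^\dagger]).
\]
Put $\phi_y=\iota(J^{-1}y)\phi$, and abbreviate $\nabla_a=\nabla(x_a)$ and
$\phi_a=\phi_{x_a}=\epsilon(x^a)^*\phi$.

Since $J$ is a derivation, $\db=\sum_a\epsilon(x^a)\nabla_a$. Also
$(\nabla(x)\phi)_y=\nabla(x)\phi_y-\phi_{[x,y]}$ for $x\in\p$. Hence
\begin{align*}
\|\db\phi\|^2&=\sum_a\lambda_a^{-1}\|\nabla_a\phi\|^2-\sum_{a,b}
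\bigl(\nabla_b\phi_a+\phi_{[x_a,x_b]},\ \nabla_a\phi_b-\phi_{[x_a,x_b]}\bigr),\\
\|\db^*\phi\|^2&=\sum_{a,b}(\nabla_b\nabla_a^*\phi_a,\phi_b).
\end{align*}
Since $(\ad x)^*=\ad x^\dagger$, we have
\[
\sum_{a,b}(\nabla_b\phi_a,\phi_{[x_a,x_b]})
=-\sum_{a,b}(\nabla([x_b,x_a^\dagger]_+)\phi_a,\phi_b).
\]
The other cross term is the complex conjugate, which is the same expression with
$[x_b,x_a^\dagger]_-$. Finally, $\mfl$-invariance gives
$\nabla(y)\phi_a=\phi_{[y,x_a]}$ for $y\in\mfl$. Adding, we get
\begin{equation}\label{E:bochner}
\|\db\phi\|^2+\|\db^*\phi\|^2=\sum_a\lambda_a^{-1}\|\nabla_a\phi\|^2
+\sum_{a,b}(\Theta(x_b,x_a^\dagger)\phi_a,\phi_b)
+\sum_b(\phi_{\Gamma_\p x_b},\phi_b).
\end{equation}
Here $P_V$ denotes orthogonal projection to $V$, and
\[
\Gamma_Vx=\sum_\xi[P_V[x,\xi^\dagger],\xi],\qquad\text{so that}\qquad
\Gamma_\p x=\sum_a[P_\p[x,x_a^\dagger],x_a].
\]
In the last term of (\ref{E:bochner}), the $\mfu$-component of $P_\p$ accounts
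for $\sum\|\phi_{[x_a,x_b]}\|^2$, and the $\mfl$-component accounts for
$\nabla([x_b,x_a^\dagger]_0)$. The operator $\Theta$ is a sum of three terms,
one for each tensor factor of $\mcA$.

\emph{The exterior factor.} On $\mfu^*$, the operators $\nabla(x)$ and
$\nabla(y^\dagger)$ are the negative transposes of $J^{-1}(\ad x)J$ and
$P_\mfu\ad y^\dagger$. Let $\Theta_\mfu$ be the curvature of the latter
operators. Let $x,x',y\in\mfu$ have $J$-eigenvalues $q,q',q''$, and put
$n=q+q'-q''$. Then $\Theta_\mfu(x,y^\dagger)x'$ is zero if $n\leq0$. If $n>0$,
the Jacobi identity shows that it equals
\[
\Bigl(\frac{\max(q'-q'',0)}{n}-\frac{q'}{q+q'}\Bigr)[x,[y^\dagger,x']]+
\Bigl(\frac{\max(q-q'',0)}{n}-\frac{q}{q+q'}\Bigr)[x',[y^\dagger,x]].
\]
This is symmetric in $x$ and $x'$. The contribution to (\ref{E:bochner}) is
therefore
\[
-\sum_{a,b,c}\bigl(\epsilon(x^b)\epsilon(x^c)\,
\iota(\Theta_\mfu(x_b,x_a^\dagger)x_c)\phi_a,\ \phi\bigr)=0.
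\]

\emph{The symmetric factor.} On $V^*$, the operator $\nabla(y)$ is the negative
transpose of $P_V\ad y$, for every $y\in\g$. The curvature on $V$ is
$-P_V(\ad x)(1-P_V)\ad y^\dagger$, and
$(1-P_V)y=\sum_\xi\langle y,\xi\rangle\xi^\dagger$. Consider the linear
functions
\[
\ell_{\xi a}(v)=([v,\xi],x_a)=(v,P_V[x_a,\xi^\dagger]).
\]
On $\C[V]$ we obtain
\[
\Theta(x_b,x_a^\dagger)=\sum_\xi\ell_{\xi a}\ell_{\xi b}^*
=\sum_\xi\bigl(\ell_{\xi b}^*\ell_{\xi a}-\ell_{\xi a}(P_V[x_b,\xi^\dagger])\bigr).
\]
Since $\sum_a\ell_{\xi a}x_a=[v,\xi]$, the contribution to (\ref{E:bochner}) is
\[
\sum_\xi\|\iota(J^{-1}[v,\xi])\phi\|^2-\sum_b(\phi_{\Gamma_Vx_b},\phi_b).
\]

\emph{The character.} On $\C_\delta$ we have
$\Theta(x,y^\dagger)=-\delta([x,y^\dagger]_0)$. It remains to check that this
cancels $\Gamma_\p-\Gamma_V$. Put $X=\ad x$ and $Y=\ad y^\dagger$. As $X$
preserves $V$, the finite rank operator $P_VX(1-P_V)$ equals $[P_V,X]$. Thus
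$(\Gamma_Vx,y)=\tr(Y[P_V,X])$, and the same holds with $\p$ in place of $V$.
Since $P_\p-P_V$ has finite rank,
\[
((\Gamma_\p-\Gamma_V)x,y)=\tr\bigl((P_\p-P_V)[X,Y]\bigr)
=\delta([x,y^\dagger]_0).\qedhere
\]
\end{proof}

\section{Basic forms and the adjoint action}\label{S:basic}

Let $F$ be the fraction field of $\C[V]$. In this section $\g$ and its graded
subspaces are extended to $F$ and completed in $z$ when necessary. The
annihilator of $[v,V^\circ]$ in $\mfu^*\otimes F$ is
\[
T=\{y\in(\g/\p)\otimes F:[v,y]\in V\}.
\]
So an element of $\mcA$ is basic exactly when it lies in
$\Lambda_FT\otimes\C_\delta$. Each $\eta_{ij}$ lies in $T$. For an irreducible
$\varpi\in\C[V]$, let $\mcO_\varpi$ be the localization at $(\varpi)$. Then
$\C[V]=\bigcap_\varpi\mcO_\varpi$.

\begin{lemma}\label{L:split}
Suppose that $T=T'\oplus\bigoplus_{j>c_i}F\eta_{ij}$, where $T'$ is stable under
$\p$ and the gradings. Suppose that for every $\varpi$, every finite set of these
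$\eta_{ij}$ has a dual set of $\mcO_\varpi$-linear functionals on
$\mfu^*\otimes\mcO_\varpi$ that vanish on $T'$. Then
\[
\mcB=M\otimes\Lambda[\eta_{ij}:j>c_i],\qquad
M=\mcB\cap(\Lambda_FT'\otimes\C_\delta).
\]
\end{lemma}
\begin{proof}
Write $\mu\in\mcB$ as a finite sum $\sum_S\mu_S\wedge\eta_S$, where the $\eta_S$
are distinct monomials and $\mu_S\in\Lambda_FT'\otimes\C_\delta$. This
expression is unique, so each $\mu_S$ is invariant. We can recover $\mu_S$ from
$\mu$ by contracting with the dual functionals and multiplying by the
$\eta_{ij}$. So its coefficients lie in every $\mcO_\varpi$, and $\mu_S\in M$.
\end{proof}

\subsection{Arbitrary ideals}
Call a subspace of $\mcA$ \emph{bounded} if its exterior factors involve only a
fixed finite-dimensional subspace of $\mfu^*$.

\begin{prop}\label{P:general}
For every lattice ideal there is $c\geq0$ such that
$\mcB=M\otimes\Lambda[\eta_{ij}:j>c]$, where $M$ is graded, bounded, and stable
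under multiplication by all $f_{ij}$.
\end{prop}
\begin{proof}
Put $t=z^k$. The element $v$ is regular semisimple over $F((z))$, because $V$
contains $z^NL_0$ for large multiples $N$ of $k$. Its centralizer $\mft$ in $\g$
has the basis $\eta_{i,a_i}$ over $F((t))$, and $\ad v$ is invertible on a
complement of $\mft$. So there is a multiple $c'\geq0$ of $k$ such that every
$y$ with $[v,y]\in V$ can be written as
\begin{equation}\label{E:expand}
y=\sum_{i,j}b_{ij}\eta_{ij}+y',\qquad b_{ij}\in F,\quad y'\in\g_{\geq-c'},
\end{equation}
with $b_{ij}=0$ for large $j$. We show that, for $j$ above a fixed bound, the
$b_{ij}$ are well-defined functionals without poles.

Let $e_1,\ldots,e_n$ be a homogeneous $\C[t]$-basis of $V$, where $n=\dim L$.
Express the vectors $z^{-a_i}\grad I_i(\sum u_be_b)$ in a $\C[t]$-basis of
$\g_{\geq0}$. They form the columns of an $n\times l$ matrix $G$ over
$\C[u_1,\ldots,u_n,t]$. Let $\mathfrak a$ be the ideal of maximal minors of $G$,
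and choose $e$ with
$\mathfrak a':=(\mathfrak a:t^\infty)=(\mathfrak a:t^e)$.

For $t\neq0$, evaluation at a $k$th root of $t$ identifies $u$-space with $L$,
and $\mathfrak a$ vanishes exactly at the non-regular elements. Every component
of the zero set of $\mathfrak a'$ therefore has codimension at least two, and
none is contained in $\{t=0\}$. Hence this zero set meets $\{t=0\}=\C^n$ in
codimension at least two. In other words, the polynomials $g(u,0)$ with
$g\in\mathfrak a'$ have no common factor.

Now write $v=\sum u_b(t)e_b$. The coefficients of the series $u_b(t)$ freely
generate $\C[V]$. Given $\varpi$, we can thus choose $g\in\mathfrak a'$ such that
$g(u(t),t)$ is a unit of $\mcO_\varpi[[t]]$. Since $t^eg\in\mathfrak a$,
Cramer's rule gives a left inverse of $G(u(t),t)$ with entries in
$t^{-e}\mcO_\varpi[[t]]$. Let $\tau_1,\ldots,\tau_l$ be its rows, and put
$c=c'+ke$. For $j>c$, the coefficient of $z^{a_i-j}$ in $\tau_i(y)$ is the
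number $b_{ij}$ of (\ref{E:expand}). So $b_{ij}$ is a well-defined functional on
$T$, and it is the restriction of a functional on $\mfu^*$ defined over
$\mcO_\varpi$.

Let $T'$ be the common kernel of the $b_{ij}$ with $j>c$. It consists of the
elements having an expression (\ref{E:expand}) with only $j\leq c$. So it is
stable under $\p$ and the gradings, and it lies in $\g_{\geq-c}/\p$. Lemma
\ref{L:split} applies.
\end{proof}

\subsection{Regular leading terms}
In this subsection $V$ is as in Theorem \ref{T:regular}, and
$v=\sum_{n\geq r}v_nz^n$.

\begin{lemma}\label{L:independent}
Every irreducible hypersurface $D\subset U$ contains the leading coefficient of
a point of $V$ at which
\begin{itemize}
\item[(i)] the $\eta_{ij}$ with $j>rm_i$ are linearly independent modulo
$\g_{\geq0}$, and
\item[(ii)] the $\eta_{ij}$ with $j>rd_i$ are linearly independent modulo
$\g_{\geq-r}$.
\end{itemize}
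\end{lemma}
\begin{proof}
The leading term of $\eta_{ij}$ is $z^{rm_i-j}\grad I_i(v_r)$. So (i) and (ii)
hold wherever $v_r$ is regular. This settles case (a).

In case (b), conditions (i) and (ii) are equivalent, by multiplication by
$z^{-r}$. We may assume that $D$ is a component of the non-regular locus. It is
then defined by a homogeneous semi-invariant of the adjoint action of $L_0$.
Such a function is invariant, so $D$ contains all nilpotent elements of $L_0$.
After dividing by $z^r$, it is enough to find $\gamma\in\p$, with nilpotent
constant term, such that the $\eta_{ij}(\gamma)$ with $j>0$ are independent
modulo $\p$.

By \cite[Theorems 8.5 and 8.6]{Ka90}, we may conjugate $\theta$ so that the
following holds. There is an isomorphism
$X(w)\mapsto z^{\ad h'}X(z^{k/k'})$ from $L[w^{\pm1}]^\sigma$ to $\g$, where
$\sigma$ is a diagram automorphism of order $k'$. It sends the standard Iwahori
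subalgebra $\mathfrak b$ into $\p$, and $\p=\mathfrak b\oplus\mathfrak n^-$ with
$\mathfrak n^-$ spanned by the negative root vectors of $L_0$. Since
$z^{\ad h'}$ is inner, the isomorphism matches the two families
$\{\eta_{ij}:j>0\}$.

Let $\gamma$ be the sum of the positive affine Chevalley generators. Its
constant term in $z$ is nilpotent, and its constant term in $w$ is a regular
nilpotent element of $L$. Moreover, $\gamma$ is regular semisimple over
$\C((w))$ \cite[\S14.3]{Ka90}. By the first paragraph, applied to $\sigma$, the
$\eta_{ij}(\gamma)$ with $j>0$ are independent modulo
$L[w]^\sigma\supset\mathfrak b$. They are homogeneous for the principal grading,
so they have negative principal degree. If a linear combination of them lies in
$\p$, it therefore lies in $\mathfrak n^-$ and is nilpotent. It also commutes
with $\gamma$, so it is semisimple. Hence it is zero.
\end{proof}

Define the \emph{excess} of an element of bidegree $(d,j)$ to be $j-rd$. On
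$\mcA$ and $C$ the excess is non-negative, and the part of $C$ of excess zero is
$C_U$.

\begin{prop}\label{P:regular}
Let $M_U$ be the part of $\mcB$ of excess zero. Then
\[
\mcB=M_U\otimes\C[f_{ij}:j>rd_i]\otimes\Lambda[\eta_{ij}:j>rm_i].
\]
\end{prop}
\begin{proof}
Over $F$ the coefficient $v_r$ is regular semisimple. If $y\in T$ has leading
term $y_nz^n$ with $n<0$, then $[v_r,y_n]=0$, so this term can be removed by
subtracting a combination of the $\eta_{i,rm_i-n}$. Therefore
\[
T=T'\oplus\bigoplus_{j>rm_i}F\eta_{ij},\qquad
T'=\{y\in(L_0/\p_0)\otimes F:[v_r,y]\in U\}.
\]
A hypersurface $\{\varpi=0\}$ either dominates $U$ or is the preimage of a
hypersurface in $U$. In both cases it has a point satisfying Lemma
\ref{L:independent}(i). So any finite set of these $\eta_{ij}$ spans a direct
summand of $(\g/\g_{\geq0})\otimes\mcO_\varpi$, and Lemma \ref{L:split} applies.

The algebra $\g_{>0}$ acts trivially on $\g_{\geq0}/\p$, so the elements of $M$
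have coefficients in $\C[V]^{\g_{>0}}$. We claim that
\begin{equation}\label{E:invariants}
\C[V]^{\g_{>0}}=\C[U]\otimes\C[f_{ij}:j>rd_i].
\end{equation}
As $T'$ is defined over $\C(U)$ and the $f_{ij}$ are $\p$-invariant, the claim
gives $M=M_U\otimes\C[f_{ij}:j>rd_i]$, which finishes the proof.

To prove the claim, work first over $\C(U)$. Let $g$ be an invariant involving
only $v_r,\ldots,v_n$, with $n>r$. Invariance under $L_{n-r}z^{n-r}$ shows that
$g$ depends on $v_n$ only through $L_n/[v_r,L_{n-r}]$. The linear forms
$dI_i(v_r)$ with $a_i\equiv rm_i+n$ are coordinates on this quotient. Also
$f_{i,rm_i+n}$ is $dI_i(v_r)(v_n)$ plus a polynomial in $v_r,\ldots,v_{n-1}$. So
$g$ is uniquely a polynomial in these $f_{i,rm_i+n}$ whose coefficients involve
only $v_r,\ldots,v_{n-1}$. By uniqueness the coefficients are invariant.
Induction gives $g\in\C(U)[f_{ij}:j>rd_i]$.

Suppose that $g\in\C[V]$ and that one of its coefficients has a pole along
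$D\subset U$. The most polar part is then a non-trivial algebraic relation among
the $f_{ij}$ over $\C(D)$. But the differentials of the $f_{ij}$ along $\g_{>r}$
are the $\eta_{ij}$ modulo $\g_{\geq-r}$, and these are independent by Lemma
\ref{L:independent}(ii). This contradiction proves (\ref{E:invariants}).
\end{proof}

\section{Spectral sequence argument and removal of the twist}\label{S:spectral}

\subsection{Feigin's resolution}
Let $N\geq0$ be a multiple of $k$ such that $W=z^NV$ lies in $\g_{>0}$. Put
$Q_N=\iota(z^Nv)$. This operator changes $(p,d,j)$ by $(-1,1,-N)$. It
anticommutes with $\db$, because $v\mapsto z^Nv$ is equivariant and
$[z^Nv,v]=0$. So $\db+Q_N$ raises the \emph{total degree} $p+2d$ by one and
preserves the \emph{weight} $j+Nd$. Each weight space is finite-dimensional. In
particular, a map of these bicomplexes that is a quasi-isomorphism for one
differential is a quasi-isomorphism for the total differential.

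Since $Q_N$ is the Koszul differential of a surjection $\mfu^*\to V^*$, we
obtain, as in \cite{Fe91,FGT08,Sl11},
\[
H^*(C,\db+Q_N)=H^*(\p/W,\mfl),\qquad
H^*(C_\delta,\db+Q_N)=H^*(\p/W,\mfl;\C_\delta).
\]
These identifications respect products, and they take weight to $z$-degree.
From $J(z^Nv)=z^N(zv'+[h,v]+Nv)$ and Euler's identity we get
\begin{equation}\label{E:Q}
Q_Nf_{ij}=0,\qquad Q_N\omega_{ij}=(j+Nm_i)f_{i,j-N}.
\end{equation}

\begin{prop}\label{P:model}
The operator $Q_N$ preserves $J_\wedge\mcB$, and
$H^*(J_\wedge\mcB,Q_N)=H^*(\p/W,\mfl;\C_\delta)$. The cup product pairs
$H^q(\p/W,\mfl)$ perfectly with the part of this space of total degree
$\dim(\mfu/W)-q$.
\end{prop}
\begin{proof}
We have $Q_NJ_\wedge=J_\wedge\iota(J(z^Nv))$. The contraction preserves basic
forms. For $y\in\p$,
\[
[\pi(y),\iota(J(z^Nv))]=\iota([v,z^NJy]),
\]
and $z^NJy\in V^\circ$. So the contraction preserves $\mcB$, and the first
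statement follows from Theorem \ref{T:harmonic}.

The algebra $\mfl$ acts with trace zero on itself and on $V/z^kV\cong L$. Hence
$\Lambda^{\mathrm{top}}(\mfu/W)\cong\C_\delta$. The second statement is now the
$\mfl$-invariant part of Poincar\'e duality for the nilpotent Lie algebra
$\mfu/W$.
\end{proof}

\subsection{Finiteness of the untwisted complex}
Suppose that $V\subset\g_{\geq r}$, where $r\geq0$, so that $f_{ij}$ vanishes on
$V$ for $j<rd_i$. Given integers $c_i\geq rm_i$, form the free algebras
\[
A=\C[f_{ij}:j\geq rd_i],\qquad \mcF=A\otimes\Lambda[\omega_{ij}:j>c_i]
\]
on the indicated symbols. Then $(C,\db)$ is a differential graded
$\mcF$-module. Every generator of $\mcF$ has $d\geq1$, so $C$ has a minimal free
resolution $\mcF\otimes Z\to C$, where $Z=\Tor^{\mcF}(\C,C)$. As before, the
excess is $j-rd$.

\begin{prop}\label{P:finite}
Suppose that $\mcB=M\otimes\Lambda[\eta_{ij}:j>c_i]$ for a bounded graded
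$A$-submodule $M$. Then $Z$ is finite-dimensional. If $\Tor^A(\C,M)$ has excess
zero, then so does $Z$.
\end{prop}
\begin{proof}
Let $N$ be large, and put $\Lambda_N=\Lambda[\omega_{ij}:c_i<j<N+rd_i]$. As $M$
is bounded, $Q_N$ kills $J_\wedge M$. By (\ref{E:Q}), the complex
$(J_\wedge\mcB,Q_N)$ is the tensor product of $\Lambda_N$ with the Koszul
complex of the $A$-module $M$. Proposition \ref{P:model} gives
\[
H^*(\p/W,\mfl;\C_\delta)\cong\Lambda_N\otimes\Tor^A(\C,M)
\]
as $\Lambda_N$-modules. In particular $b=\dim\Tor^A(\C,M)$ is finite, and it
does not depend on $N$. The dual of a free module over a finite-dimensional
exterior algebra is free. So $H^*(\p/W,\mfl)$ is free of rank $b$ over
$\Lambda_N$, and its space of generators is dual to $\Tor^A(\C,M)$ up to a shift
of degree and weight.

Formula (\ref{E:Q}) defines a differential on $\mcF$, and
$\Lambda_N\to(\mcF,Q_N)$ is a quasi-isomorphism. Consider the reduced bar
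complex computing Tor over $(\mcF,Q_N)$ of $\C$ and $(C,\db+Q_N)$. By the
previous paragraph its cohomology is
\[
\C\otimes_{\Lambda_N}H^*(\p/W,\mfl),
\]
of dimension $b$. The bar complex is finite-dimensional in each weight. Filter
it by symmetric degree. The first page of the spectral sequence is $Z$, and the
$q$th differential changes $(d,j)$ by $(q,-qN)$.

We prove by induction on $d$ that $\dim Z_{\leq d}\leq b$, where the subscript
is the symmetric degree. Assume that $Z_{<d}$ is finite-dimensional, and let
$Z'$ be the part of $Z_d$ with $j\leq j_0$. For large $N$, all differentials
vanish on $Z_{<d}\oplus Z'$, because their targets have negative $z$-degree. No
differential reaches this space either, because its source would lie in
$Z_{<d}$. Hence $\dim(Z_{<d}\oplus Z')\leq b$. As $j_0$ is arbitrary, this
completes the induction.

Thus $Z$ is finite-dimensional, and the spectral sequence collapses for large
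$N$. Weight is congruent to excess modulo $N+r$. If $\Tor^A(\C,M)$ has excess
zero, it follows that all excesses occurring in $Z$ are congruent modulo $N+r$
for every large $N$. They are therefore equal. They are zero because $Z$
contains the class of $1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
By Proposition \ref{P:general}, Proposition \ref{P:finite} applies with $r=0$.
As $Z$ is finite-dimensional, the differential of $\mcF\otimes Z$ involves only
finitely many generators of $\mcF$. Enlarge $c$ so that they all have $j\leq c$.
Then the resolution has the form
\begin{equation}\label{E:resolution}
P\otimes\Lambda[\omega_{ij}:j>c]\longrightarrow C,
\end{equation}
where $P$ is a finite complex of free $A$-modules of finite rank, whose
differential is defined over $\C[f_{ij}:0\leq j\leq c]$.

This gives the decomposition in (1), with $\mcR$ a finitely generated module
over $\C[f_{ij}:0\leq j\leq c]$. The unit and the products of the generators of
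$\mcR$ involve only finitely many further $f_{ij}$ and $\omega_{ij}$. After
enlarging $c$ again, and moving these into $\mcR$, we may assume that $\mcR$ is
a subalgebra. This proves (1).

For (2), form the Koszul algebra $K=C\otimes\Lambda[\chi_{ij}:j\geq0]$ with
$\chi_{ij}\mapsto f_{ij}$, giving $\chi_{ij}$ the bidegree $(d,j)$ of $f_{ij}$.
By (\ref{E:resolution}),
\[
H^*(K)=E\otimes\Lambda[\omega_{ij}:j>c],\qquad
E=H^*(P\otimes\Lambda[\chi_{ij}])\cong H^*(P\otimes_A\C).
\]
The space $E$ is finite-dimensional. As before, we may enlarge $c$ so that $E$
is a subalgebra of $H^*(K)$.

For large $N$ the operator $Q_N$ kills the image of $P$, so (\ref{E:resolution})
is a map of bicomplexes. Define a homomorphism of $C$-algebras $\kappa:K\to C$
by
\[
\kappa(\chi_{ij})=(j+Nd_i)^{-1}\omega_{i,j+N}.
\]
By (\ref{E:Q}), this substitution identifies the total complex on the left of
(\ref{E:resolution}) with
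$(P\otimes\Lambda[\chi_{ij}])\otimes\Lambda[\omega_{ij}:c<j<N]$. So we obtain a
linear isomorphism
\[
E\otimes\Lambda[\omega_{ij}:c<j<N]\longrightarrow H^*(\p/z^NV,\mfl)
\]
with the stated degrees. On the part of $K$ of $z$-degree less than $N$, the map
$\kappa$ is a chain map to $(C,\db+Q_N)$. For large $N$ this part contains
cocycles representing a basis of $E$, their products, and the cochains that
witness the multiplication table of $E$. The isomorphism is therefore
multiplicative. \qed

\subsection{Proof of Theorem \ref{T:regular}}
By Proposition \ref{P:regular}, Proposition \ref{P:finite} applies with
$c_i=rm_i$ and $M=M_U\otimes\C[f_{ij}:j>rd_i]$. Write $\mcF=A_0\otimes\mcF_+$,
where $A_0$ is generated by the $f_{i,rd_i}$ and $\mcF_+$ by the generators of
positive excess. Then $\Tor^A(\C,M)=\Tor^{A_0}(\C,M_U)$ has excess zero. Hence so
does $Z$.

The differential preserves excess. So the resolution $\mcF\otimes Z$ is the
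tensor product of $\mcF_+$ with its subcomplex $A_0\otimes Z$ of excess zero,
and this subcomplex maps quasi-isomorphically to $C_U$. It follows that the
algebra map $C_U\otimes\mcF_+\to C$ is a quasi-isomorphism. This is the first
statement.

For the second, take $N=0$ in Feigin's resolution, as we may since $r\geq1$. The
operator $Q_0$ kills $C_U$ and sends $\omega_{ij}$ to $jf_{ij}$. The pairs with
$j>rd_i$ cancel. The $\omega_{ij}$ with $j=rd_i$ give the Koszul generators
$\chi_i$. Those with $rm_i<j<rd_i$ are closed and split off as an exterior
factor. \qed

\section{A truncation without Poincar\'e duality}\label{S:example}

We prove Theorem \ref{T:example}. Let $L=\mathfrak{sl}_6$, and let $\theta$ be
minus the reflection of a matrix in its antidiagonal. Then $k=2$,
$L_0=\mathfrak{so}_6$, and $a_i\equiv d_i \pmod 2$. Let $\p_0$ be the upper
triangular Borel subalgebra of $L_0$, so that $\mfl$ consists of the matrices
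$\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3,-\varepsilon_3,-\varepsilon_2,-\varepsilon_1)$.
Put $\mu=\diag(2,1,0,0,-1,-2)$, and let $U\subset L_1$ be the sum of the
eigenspaces of $\ad\mu$ with eigenvalue at least $-1$.

The space $U$ contains the plane spanned by $\sum E_{i,i+1}$ and
$\sum E_{i+1,i}$. Every non-zero element of this plane is regular, and the sum
of the two matrices is semisimple. The non-regular elements form a closed cone,
so they have codimension at least two in $U$. Thus Theorem \ref{T:regular}(a)
applies for every odd $r\geq1$.

Let $R=\C[L_1]^{SO_6}=\C[I_1,\ldots,I_5]$. By \cite{KR71}, $\C[L_1]$ is free over
$R$.

\begin{lemma}\label{L:example}
$H^*(C_U)$ is a free $R$-module with basis $1,\alpha_1,\alpha_2$, where
$\alpha_d$ has exterior degree $1$ and symmetric degree $d$.
\end{lemma}
\begin{proof}
Replace $\C[U]$ by its Koszul resolution $\Lambda(L_1/U)^*\otimes\C[L_1]$. This
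shows that $C_U$ is quasi-isomorphic to a minimal complex $R\otimes Z$, where
$Z$ is the hypercohomology of $(\p_0,\mfl)$ with coefficients in
$\Lambda(L_1/U)^*\otimes\C[L_1]/(I_1,\ldots,I_5)$. The weights of $(L_1/U)^*$
are
\[
2\varepsilon_1,\qquad \varepsilon_1+\varepsilon_2,\qquad
\varepsilon_1\pm\varepsilon_3,\qquad 2\varepsilon_2 .
\]
Filter the exterior algebra so that the quotients are the characters
$\C_{\lambda_S}$, where $\lambda_S$ is the sum of a subset $S$ of these weights.

Let $\rho=(2,1,0)$, and let $Y_\nu$ be the simple $L_0$-module of highest weight
$\nu$. By Kostant's theorem \cite{Ko61}, $H^q(\p_0,\mfl;\C_\lambda\otimes Y_\nu)$
is one-dimensional if $\rho-\lambda=w(\nu+\rho)$ for a Weyl group element $w$ of
length $q$, and is zero otherwise. The regular values of $\rho-\lambda_S$ are as
follows.
\begin{center}
\begin{tabular}{c|l|c|c}
\hline
$|S|$ & $\rho-\lambda_S$ & $q$ & $q-|S|$\\ \hline
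0 & $(2,1,0)$ & 0 & 0\\
1 & $(2,-1,0)$ & 2 & 1\\
2 & $(1,-2,0)$ & 3 & 1\\
3 & $(-2,1,0),\ (0,-2,\pm1)$ & 4 & 1\\
3 & $(-1,-2,0),\ (-2,0,\pm1)$ & 5 & 2\\
4 & $(-1,-2,0)$ & 5 & 1\\
4 & $(-2,-1,0)$ & 6 & 2\\
5 & $(-3,-2,0)$ & 6 & 1\\ \hline
\end{tabular}
\end{center}
In the last row $Y_\nu$ is the adjoint module, which does not occur in
$\C[L_1]$. Indeed, work in an orthonormal basis of $\C^6$. An equivariant map
$L_1\to L_0$ sends a diagonal matrix to a skew matrix that is fixed by all
diagonal sign matrices of determinant one, and hence to zero. The conjugates of
diagonal matrices are dense in $L_1$.

In the other rows $\nu=0$, and each entry contributes one class of cohomological
degree $q-|S|$ and symmetric degree $|S|$. Write $Z^p_d$ for the corresponding
components of $Z$. Then $Z^0_0$, $Z^1_1$ and $Z^1_2$ are one-dimensional,
$\dim Z^1_d=\dim Z^2_d$ for $d=3,4$, and all other components vanish.

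Suppose that $Z^2\neq0$, and take $d$ maximal with $Z^2_d\neq0$. Then $Z^1$
vanishes in symmetric degrees greater than $d$. By minimality, the component
$R\otimes Z^1\to R\otimes Z^2_d$ of the differential is zero. So $H^2(C_U)$ has
positive rank over $R$.

On the other hand, $H^2(C_U)=H^2(X,\mcO_X)^{SO_6}$, where $X=SO_6\times_BU$ and
$B$ is the Borel subgroup. The map $X\to L_1$ is proper, and
$\dim X=\dim L_1+1$. So $H^2(X,\mcO_X)$ is supported on a proper closed invariant
subset of $L_1$. The general fibre of $L_1\to\operatorname{Spec}R$ is a single
orbit, so a non-zero element of $R$ vanishes on this subset. Thus $H^2(C_U)$ is
torsion, a contradiction.

Therefore $Z=Z^0_0\oplus Z^1_1\oplus Z^1_2$, and the differential on $R\otimes Z$
vanishes for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Let $r=2n+1$. By Lemma \ref{L:example}, the algebra $E_U$ has the basis
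$1,\alpha_1,\alpha_2$, in total degrees $0,3,5$. All products of positive degree
elements vanish for degree reasons. For each $i$ there are $n$ generators
$\omega_{ij}$ with $rm_i<j<rd_i$. So Theorem \ref{T:regular} gives
$H^*(\p/V,\mfl)\cong E_U\otimes H^*(L)^{\otimes n}$.

Now regrade $\g$ by $5z\frac{d}{dz}+\ad\mu$. This identifies $\g$ with the loop
algebra of $\theta'=\theta\exp(2\pi i\ad\mu/10)$, which has order ten and fixed
algebra $\mfl$. The eigenvalues of $\ad\mu$ lie in $[-3,3]$ on $L_0$ and in
$[-4,4]$ on $L_1$. So $\p$ becomes the part of degree at least $0$, and $V$
becomes the part of degree at least $5r-1=10n+4$.

Finally, by Theorem \ref{T:regular} and Lemma \ref{L:example}, the odd classes
$\alpha_1,\alpha_2\in H^*(\p;\C[V])$ are linearly independent modulo
decomposables, while $\alpha_1\alpha_2\in H^2(C_U)=0$. This cannot happen in a
free super-commutative algebra.
\end{proof}

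For $n=0$ the weighted Euler characteristic is $1-q^5-q^{10}$, so the
corresponding constant term has no product formula of Macdonald's type. The
example was suggested by the Hessenberg varieties of Chen, Vilonen and Xue
\cite{CVX15}. A general fibre of $X\to L_1$ is an intersection of four quadrics
in $\mathbb{P}^5$, and its quotient by the stabilizer is a curve of genus two.

\end{document}
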